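\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{mainA}{First main result}
\newtheorem*{mainB}{Second main result}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{applications}{Applications}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cech}{\check{\mathrm{C}}}
\newcommand{\vr}{\mathrm{VR}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\redhom}{\widetilde{H}}

\begin{document}
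\title{Nerve and clique complexes of spherical caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the \v{C}ech and Vietoris--Rips complexes of round spheres. For the two-sphere we prove a structure theorem covering all scales. The scales at which the homotopy type changes accumulate exactly at the numbers $\pi-\pi/k$ with $k\ge3$, where $k$ is odd in the Vietoris--Rips case. At every other scale the complex is homotopy equivalent to a finite CW complex. This proves, for $S^2$, the conjectures of Adams, Bush, and Virk and of Adams, Jauhari, and Mallick that there are only countably many changes, and it shows that the changes do not form an increasing sequence. In every dimension we also determine the first homotopy type of the \v{C}ech complex of $S^n$ beyond the range of the Nerve Theorem. It is a sphere of dimension $n(n+5)/2$, and it persists exactly for $\pi/2<r\le\arccos(-1/(n+1))$.
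\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{cap} is an open ball in the unit sphere $S^n$ with its geodesic metric. The \emph{\v{C}ech complex} $\cech(S^n;r)$ is the nerve of all caps of radius $r$. The \emph{Vietoris--Rips complex} $\vr(S^n;r)$ is the clique complex of all caps of radius $r/2$, so its faces are the finite sets of diameter less than $r$. For small $r$ both are homotopy equivalent to $S^n$. Large caps have non-contractible intersections, and the complexes then acquire topology of their own.

For $n=1$ this topology is understood. Adamaszek, Adams, Frick, Peterson, and Previte--Johnson \cite{AAFPP} classified the nerve and clique complexes of finite families of arcs, and Adamaszek and Adams \cite{AA} showed that both complexes of the whole circle run through $S^1,S^3,S^5,\dots$. The \v{C}ech complex changes at the scales
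\[ r_k=\pi-\pi/k,\qquad k\ge2, \]
and the Vietoris--Rips complex changes at the $r_k$ with $k$ odd. We show that the same scales govern the two-sphere. Call $r\in(0,\pi)$ a \emph{transition} of a filtration $\cC$ if every neighborhood of $r$ contains scales $s<t$ for which $\cC(s)\hookrightarrow\cC(t)$ is not a homotopy equivalence.

\begin{mainA}[Theorems \ref{thm:finite} and \ref{thm:accumulate}]
Let $\cC(r)=\cech(S^2;r)$ and $\Lambda=\{r_k\mid k\ge3\}$, or let $\cC(r)=\vr(S^2;r)$ and $\Lambda=\{r_k\mid k\ge3\text{ odd}\}$. Then the set of accumulation points in $(0,\pi)$ of the transitions of $\cC$ is exactly $\Lambda$. For every $r\in(0,\pi)\setminus\Lambda$ the complex $\cC(r)$ is homotopy equivalent to a finite CW complex.
\end{mainA}

Adams, Bush, and Virk \cite{ABV} conjectured that $\vr(S^n;r)$ has only countably many homotopy types, and Adams, Jauhari, and Mallick \cite{AJM} made the corresponding conjecture for $\cech(S^n;r)$. Both therefore hold for $n=2$. In \cite{ABV} the critical scales are written as a single increasing sequence, and that stronger formulation fails.

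The paper \cite{AJM} also asks for the homotopy type of $\cech(S^n;r)$ just above $r=\pi/2$, and notes that no conjecture had been published for any $n\ge2$. We answer this question. Put $\zeta_n=\arccos(-\frac1{n+1})$.

\begin{mainB}[Theorem \ref{thm:sphere}]
For $n\ge2$ and $\pi/2<r\le\zeta_n$ we have $\cech(S^n;r)\simeq S^{n(n+5)/2}$. For $r>\zeta_n$ the inclusion $\cech(S^n;\zeta_n)\hookrightarrow\cech(S^n;r)$ is null-homotopic.
\end{mainB}

Thus $\cech(S^2;r)$ passes from $S^2$ to $S^7$, and $\cech(S^3;r)$ from $S^3$ to $S^{12}$. The equivalence is given by the first and second moments of a measure. This generalizes the projection of a nerve of arcs to a cyclic polytope in \cite[Section 5]{AAFPP}.

\begin{applications}
We record two consequences.
\begin{enumerate}
\item Only finitely many bars of the \v{C}ech or Vietoris--Rips barcode of $S^2$, counted over all degrees together, meet a given compact subinterval of $(0,\pi)\setminus\Lambda$ (Corollary~\ref{cor:bars}).
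\item A cover of $S^n$ by sets of diameter less than $\pi/2$ has at least $(n+1)(n+4)/2$ members (Corollary~\ref{cor:lovasz}).
\end{enumerate}
\end{applications}

The closest earlier work concerns critical points of the diameter function. Katz \cite{Katz89,Katz91} studied these and found the first new homotopy type of $\vr(S^2;r)$, in the language of neighborhoods of the Kuratowski embedding; see \cite{AAF} for metric thickenings of $S^n$. Katz, and later Katz, M\'emoli, and Wang \cite{KMW}, showed that the critical diameters of $S^2$ do not accumulate below $2\pi/3$. M\'emoli and Wang \cite{MW} proved that a Vietoris--Rips filtration is constant on intervals free of critical diameters. They also showed that the critical diameters of a sphere are countable, that the barcode is finite in each fixed degree, and that each $r_k$ with $k$ odd is a limit of critical diameters of $S^2$. These results leave open whether critical diameters are dense in some interval above $2\pi/3$, in which case there could be uncountably many homotopy types. They also leave open whether the accumulating critical diameters change the topology.

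Our main geometric step is Proposition~\ref{prop:bounded}, which bounds the number of points in a critical configuration on $S^2$ at every scale away from $\Lambda$. Below $2\pi/3$, Katz obtained such a bound by showing that the points are well separated. We allow points to be close, and show that many close points produce a thin bundle of almost geodesic walks. An index form excludes bundles shorter than $\pi$, and a conservation law excludes bundles longer than $\pi$. In the last section we use Smith theory to show that the topology does change infinitely often near each point of $\Lambda$.

\section{Preliminaries}

We identify a simplicial complex with its geometric realization. Throughout, $n\ge2$ and $0<r<\pi$, and we use the parameters
\[ \delta=\pi-r,\qquad c=\cos\delta. \]
A finite set $\sigma$ is a face of $\cech(S^n;r)$ when $\dist(\sigma,y)>\delta$ for some $y\in S^n$. It is a face of $\vr(S^n;r)$ when $\dist(\sigma,-\sigma)>\delta$.

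All of these complexes are simply connected. For the \v{C}ech complex this follows from the Nerve Theorem if $r\le\pi/2$, and from the presence of every triangle if $r>\pi/2$. For the Vietoris--Rips complex it follows from \cite{Hausmann,Virk}.

\subsection*{Ordered configurations}
Let $\cU$ be a family of open subsets of a manifold $M$, and let $K$ be the complex of finite sets contained in a member of $\cU$. We call $K$ an \emph{open complex} on $M$. Let $K_j\subseteq M^{j+1}$ be the open set of tuples whose entries form a face. Let $\|K_\bullet\|$ be obtained by gluing the spaces $K_j\times\Delta^j$ along the face maps. Write $K^{\mathrm{disc}}_j$ for $K_j$ with the discrete topology. The following comparison is standard; for Vietoris--Rips complexes see \cite{MW}.

\begin{lemma}\label{lem:ordered}
The natural maps $K\leftarrow\|K^{\mathrm{disc}}_\bullet\|\to\|K_\bullet\|$ are weak equivalences. Hence, for open complexes $K\subseteq K'$:
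\begin{enumerate}
\item[(a)] if all $K_j\hookrightarrow K'_j$ are weak equivalences, then $K\hookrightarrow K'$ is a homotopy equivalence;
\item[(b)] if $H_*(K'_j,K_j)=0$ for all $j\le i$, then $H_i(K',K)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left map is the usual equivalence between a complex and its ordered version. For the right map, consider the spaces $\coprod_{U_0,\dots,U_i\in\cU}(U_0\cap\dots\cap U_i)^{j+1}$, with $M$ given either topology. Realizing in the index $i$ gives $K_j$ or $K_j^{\mathrm{disc}}$ up to weak equivalence, by the open cover theorem \cite[Theorem 1.1]{DI}. Realizing in $j$ gives one contractible space for each nonempty intersection, in either topology. Realization preserves levelwise weak equivalences \cite[Theorem 2.2]{ERW}, which proves the first claim and (a). Part (b) follows from the filtration by $j$.
\end{proof}

\subsection*{A common model}
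In the \emph{clique case} let $M=S^n$ with the involution $\iota(x)=-x$. In the \emph{nerve case} let $M=S^n\times\{+,-\}$, where the two copies are at infinite distance and $\iota$ exchanges them. A finite group $G\subset O(n+1)$ acts on $M$ and commutes with $\iota$. Define the open complex
\[ K_G(\delta)=\{\sigma\subset M\text{ finite}\mid \dist(G\sigma,\iota\sigma)>\delta\}, \]
and write $K(\delta)$ when $G$ is trivial. These complexes grow as $\delta$ decreases. In the clique case $K(\delta)=\vr(S^n;\pi-\delta)$. In the nerve case $K(\delta)$ is a box complex, and the next lemma is a form of a result of Csorba \cite{Csorba}.

\begin{lemma}\label{lem:box}
In the nerve case $\redhom_{i+1}(K(\delta))\cong\redhom_i(\cech(S^n;\pi-\delta))$, naturally in $\delta$.
\end{lemma}

\begin{proof}
Let $\Delta^\pm$ be the full simplices on the two copies of $S^n$. Let $K'$ consist of the faces whose positive part is empty or a face of the \v{C}ech complex. Then $K(\delta)=K'\cup\Delta^+$, and $K'\cap\Delta^+$ is the \v{C}ech complex. For a \v{C}ech face $A$, let $\Delta_A\subseteq\Delta^-$ be the full simplex on the nonempty set $\{y\mid\dist(A,y)>\delta\}$. We build $K'$ from $\Delta^-$ by attaching the joins $A*\Delta_A$ along $\partial A*\Delta_A$, in order of dimension. All of these joins are contractible, so $K'$ is contractible. Now apply the Mayer--Vietoris sequence.
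\end{proof}

\subsection*{Stresses}

\begin{definition}
Let $\omega$ be a finitely supported probability measure on $S^n\times S^n$, with marginals $(a_x)$ and $(b_y)$ whose supports are $X$ and $Y$. We call $\omega$ a \emph{stress at scale $\delta$} if
\begin{enumerate}
\item[(S1)] $\ip xy\le c$ for all $x\in X$ and $y\in Y$, with equality when $\omega_{xy}>0$;
\item[(S2)] $\sum_y\omega_{xy}(y-cx)=0$ for each $x\in X$, and $\sum_x\omega_{xy}(x-cy)=0$ for each $y\in Y$.
\end{enumerate}
It is \emph{antipodal} if $Y=-X$. We call $\delta$ \emph{critical} if there is a stress at scale $\delta$, which in the clique case must be antipodal.
\end{definition}

In the clique case with $G$ trivial, the following lemma is due to M\'emoli and Wang \cite{MW}.

\begin{lemma}\label{lem:deform}
If $\delta_1>\delta_2$ and no scale in $(\delta_2,\delta_1]$ is critical, then $K_G(\delta_1)\hookrightarrow K_G(\delta_2)$ is a homotopy equivalence. In the nerve case the inclusion of the corresponding \v{C}ech complexes is also a homotopy equivalence.
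\end{lemma}

\begin{proof}
On $M^{j+1}$ let $f(u)$ be the maximum of the smooth functions $\ip{gu_i}{\iota u_l}$, over those $g\in G$, $i$, $l$ for which the two points lie in the same sphere. Components with no such pair may be ignored. Then $K_G(\delta)_j=\{f<\cos\delta\}$.

Suppose $f(u)=c\in[\cos\delta_1,\cos\delta_2)$ and no tangent vector strictly decreases all functions attaining the maximum. Then a convex combination of their gradients vanishes, say with weights $w_{gil}$. For each $h\in G$ put mass $w_{gil}/2|G|$ on each of the pairs $(hgu_i,h\iota u_l)$ and $(hu_l,hg\iota u_i)$. The resulting measure satisfies (S1). The first sum in (S2) is a sum of $G$-translates of components of the vanishing gradient, so it is zero. The measure is invariant under $(v,v')\mapsto(\iota v',\iota v)$, which gives the second half of (S2). In the clique case we obtain an antipodal stress. In the nerve case the normalized restriction to the positive copy is a stress. Both contradict the hypothesis.

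So a common descent direction exists at each point of $f^{-1}[\cos\delta_1,\cos\delta_2)$. Given $c'<\cos\delta_2$, a partition of unity yields a flow which never increases $f$ and carries $\{f\le c'\}$ into $\{f<\cos\delta_1\}$ in finite time. Hence Lemma~\ref{lem:ordered}(a) applies. The last assertion follows from Lemma~\ref{lem:box} and simple connectivity.
\end{proof}

The next computation is a two-set version of a familiar second moment argument; compare \cite[Lemma 2.3]{LMW}.

\begin{lemma}\label{lem:gap}
If there is a stress on $S^n$ at scale $\delta$, then $c=0$ or $c\ge\frac1{n+1}$.
\end{lemma}

\begin{proof}
Summing (S2) gives $\sum b_yy=c\sum a_xx$ and $\sum a_xx=c\sum b_yy$. Since $|c|<1$, both means vanish, and so $0=\sum a_xb_y\ip xy\le c$. Suppose $c>0$. By (S2),
\[ c\sum a_x\,xx^T=\sum\omega_{xy}\,xy^T=c\sum b_y\,yy^T. \]
Thus the marginals have a common second moment matrix $B$, of trace one, and
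\[ 0\le\sum a_xb_y\,(c-\ip xy)(1+\ip xy)=c-\tr B^2\le c-\tfrac1{n+1}.\qedhere \]
\end{proof}

\section{Nerve complexes beyond hemispheres}

In this section put $d=n+1$ and write $\cech_c=\cech(S^n;\pi-\delta)$. For a finite set or tuple $x$ in $S^n$ let
\[ \rho(x)=\min_{y\in S^n}\max_i\ip{x_i}{y}, \]
so that the faces of $\cech_c$ are the sets with $\rho<c$. Let $V$ be the direct sum of $\R^d$ and the space of traceless symmetric $d\times d$ matrices, and define
\[ \gamma\colon S^n\to V,\qquad\gamma(x)=\bigl(x,\;xx^T-\tfrac1dI\bigr). \]
We have $\dim V=m+1$, where $m=n(n+5)/2$. We extend $\gamma$ linearly over simplices. A probability measure with $\sum\lambda_i\gamma(x_i)=0$ is a weighted spherical $2$-design.

\begin{theorem}\label{thm:sphere}
For $0<c\le1/d$ the map $\gamma\colon\cech_c\to V\setminus\{0\}$ is a homotopy equivalence, so $\cech_c\simeq S^m$. For $c>1/d$ the inclusion $\cech_{1/d}\hookrightarrow\cech_c$ is null-homotopic.
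\end{theorem}

We compare $\cech_c$ with the complex $P$ of finite sets $\sigma$ such that $0\notin\conv\gamma(\sigma)$. This is an open complex, given by the sets $\{x\mid\ip v{\gamma(x)}>0\}$ for $v\in V$. The inequality in the next lemma is the simplest case of the Fazekas--Levenshtein bound for designs \cite{FL}.

\begin{lemma}\label{lem:design}
We have $P\simeq S^m$. If $0\in\conv\gamma(\sigma)$ then $\rho(\sigma)\ge1/d$. Thus $\cech_c\subseteq P$ for $c\le1/d$.
\end{lemma}

\begin{proof}
The complex $P$ is the nerve of the open hemispheres centered at the directions $\gamma(x)$ in the unit sphere of $V$. These hemispheres cover, because $\gamma$ has mean zero and its image spans $V$. Their nonempty intersections are contractible, so the Nerve Theorem applies.

Suppose $\sum\lambda_i\gamma(x_i)=0$. Fix $y\in S^n$, and put $z_i=\ip{x_i}y$ and $z=\max z_i$. Then $\sum\lambda_iz_i=0$ and $\sum\lambda_iz_i^2=1/d$, so $0\le\sum\lambda_i(z-z_i)(1+z_i)=z-1/d$.
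\end{proof}

Fix $j$. Let $D\subseteq(S^n)^{j+1}$ be the complement of $P_j$, and let $N=\{\rho>0\}\supseteq D$. We deform $N$ towards $D$ using Petty's minimal surface area position \cite{Petty}, and we include the argument.

\begin{lemma}\label{lem:petty}
The inclusion $D\hookrightarrow N$ induces an isomorphism in cohomology.
\end{lemma}

\begin{proof}
Let $\widetilde N$ consist of the pairs $(x,\lambda)\in(S^n)^{j+1}\times\Delta^j$ for which $\sum\lambda_ix_i=0$ and $\sum\lambda_ix_ix_i^T$ is positive definite. Let $\widetilde D\subseteq\widetilde N$ be defined by $\sum\lambda_i\gamma(x_i)=0$. Forgetting $\lambda$ gives surjections $\widetilde N\to N$ and $\widetilde D\to D$ with convex fibers. The first has local sections with all $\lambda_i>0$. It therefore has a global section and is a homotopy equivalence. The second is a map of compact semialgebraic sets, so it is a cohomology isomorphism by the Vietoris--Begle theorem. It remains to deform $\widetilde N$ onto $\widetilde D$.

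For $(x,\lambda)\in\widetilde N$ consider $F(T)=\sum\lambda_i|Tx_i|$ on $SL_d(\R)$. It depends only on $T^TT$. If $\mu>0$ is the least eigenvalue of $\sum\lambda_ix_ix_i^T$, then $F(T)\ge\sum\lambda_i|Tx_i|^2/\|T\|\ge\mu\|T\|$. So $F$ is proper, locally uniformly in $(x,\lambda)$.

Let $H\ne0$ be traceless and symmetric. Diagonalizing $H$ shows that $t\mapsto|e^{tH}v|$ has positive second derivative unless $Hv=0$, in which case it is constant. The $x_i$ with $\lambda_i>0$ span $\R^d$, so $t\mapsto F(e^{tH}T)$ is strictly convex. Any two cosets in $SO(d)\backslash SL_d(\R)$ are joined by such a curve. Hence $F$ has a unique positive definite critical point $T$, its minimizer, and $T$ depends continuously on $(x,\lambda)$. With $u_i=Tx_i/|Tx_i|$, criticality says that $\sum\lambda_i|Tx_i|\,u_iu_i^T$ is a multiple of $I$.

For $0\le s\le1$ replace $x_i$ by $T^sx_i/|T^sx_i|$, and replace $\lambda_i$ by a weight proportional to $\lambda_i|T^sx_i|$. This homotopy stays in $\widetilde N$ and ends in $\widetilde D$. On $\widetilde D$ we have $T=I$, so it is stationary there.
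\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Fix $j$ and let $N_c=\{\rho\ge c\}$, the complement of $(\cech_c)_j$. The function $\rho$ is continuous and semialgebraic. By Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR}, $N_c$ is a deformation retract of $N$ for all small $c>0$. For such $c$, Lemma~\ref{lem:petty} gives $H^*(N_c,D)=0$. Duality in the closed orientable manifold $(S^n)^{j+1}$ \cite[Theorem VI.8.3]{Bredon} then gives $H_*(P_j,(\cech_c)_j)=0$.

By Lemma~\ref{lem:ordered}(b), for each $i$ we have $H_i(P,\cech_c)=0$ once $c$ is small enough. By Lemmas~\ref{lem:deform} and~\ref{lem:gap}, all inclusions among the $\cech_c$ with $0<c\le1/d$ are homotopy equivalences. Thus $H_*(P,\cech_c)=0$ throughout this range. Both complexes are simply connected, so $\cech_c\simeq P\simeq S^m$.

We next construct a generator of $\pi_m$. Recall Euler's inequality: a tuple of $d+1$ points has $\rho\le1/d$, with equality only for a regular simplex. Indeed, if $\rho>0$ then the height over the $i$-th facet is at most $1+\rho_i$, where $\rho_i\ge\rho$ is the distance of that facet from the origin. So each barycentric coordinate of the origin is at least $\rho/(1+\rho)$, and these coordinates sum to one. Equality forces $\ip{x_i}{x_l}=-1/d$ for $i\ne l$.

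Let $x^*$ be an ordered regular simplex. Let $E\subset(S^n)^{d+1}$ be a small closed disk transverse to the $O(d)$-orbit of $x^*$, of complementary dimension, and meeting that orbit only in its center $x^*$. Then $E\times\Delta^d$ is a ball of dimension $m+1$. By Euler's inequality it maps into $\|(\cech_c)_\bullet\|$ for every $c>1/d$. Its boundary maps into $\|(\cech_{1/d})_\bullet\|$, since $d$ points always have $\rho\le0$.

By Lemma~\ref{lem:design}, the only zero of $\sum\lambda_i\gamma(x_i)$ on this ball is $x^*$ with uniform weights. We claim that this zero is nondegenerate. The map vanishes along the orbit, so it suffices to show that its differential on $(S^n)^{d+1}\times\Delta^d$ is onto. A functional annihilating the image is a polynomial $\ip{Ax}x+\ip bx$, with $A$ traceless, which vanishes at the $x_i^*$ and has a critical point on the sphere at each of them. So $2Ax^*_i+b=s_ix^*_i$ for some scalars $s_i$. Pairing with $x_i^*$ gives $s_i=-\ip b{x^*_i}$. Summing over $i$ gives $(d+1)b=-\frac{d+1}db$. Hence $b=0$, and then $A=0$.

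It follows that $\gamma$ has degree $\pm1$ on the boundary sphere. Since $\cech_{1/d}\simeq S^m$, that sphere generates $\pi_m$, and $\gamma$ is a homotopy equivalence. The generator bounds a ball at every $c>1/d$, which proves the last assertion.
\end{proof}

\section{Application to the Lov\'asz bound}

The \emph{Borsuk graph} at scale $\delta$ joins two points of $S^n$ when their distance exceeds $\delta$. Its neighborhood complex is $\cech(S^n;\pi-\delta)$. By Lov\'asz's theorem \cite{Lovasz}, its chromatic number is at least the connectivity of this complex plus three; see \cite{AJM}.

\begin{corollary}\label{cor:lovasz}
Every cover of $S^n$ by sets of diameter less than $\pi/2$ has at least $(n+1)(n+4)/2$ members.
\end{corollary}

\begin{proof}
A finite cover of this kind colors the Borsuk graph at some scale $\delta$ with $0<\cos\delta\le\frac1{n+1}$. By Theorem~\ref{thm:sphere} the neighborhood complex is $(m-1)$-connected, and $m+2=(n+1)(n+4)/2$.
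\end{proof}

For $n=2,3,4$ the bound is $9$, $14$, $20$. Decompositions of $S^2$ into at most nine parts were studied by Heppes \cite{Heppes}. For large $n$ a volume estimate gives a better bound.

\section{Stresses on the two-sphere}

From now on $n=2$. This section proves the following bound.

\begin{proposition}\label{prop:bounded}
Let $0<\delta_0<\pi/2$. If $\pi/\delta_0$ is not an integer, then $|X|+|Y|$ is bounded over all stresses on $S^2$ at scales sufficiently close to $\delta_0$. If $\pi/\delta_0$ is an even integer, the same holds for antipodal stresses.
\end{proposition}

In what follows $\delta$ is close to $\delta_0$, and constants depend only on $\delta_0$. Let $X,Y\subset S^2$ be compact sets with $\dist(X,Y)\ge\delta$. A \emph{contact} is a pair $(x,y)\in X\times Y$ at distance exactly $\delta$. We identify it with the shortest arc joining its points, and we call these points \emph{neighbors}.

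Suppose $v\ne v'$ both lie in $X$ or both lie in $Y$, and put $\tau=(v'-v)/|v'-v|$. If $u$ is a neighbor of $v$ and $u'$ is a neighbor of $v'$, then $\ip u{v'}\le c=\ip uv$, and similarly for $u'$. Therefore
\begin{equation}\label{eq:key}
\ip u\tau\le0\le\ip{u'}\tau,\qquad -\ip v\tau=\ip{v'}\tau=\tfrac12|v-v'|.
\end{equation}

\begin{lemma}\label{lem:planar}
Two distinct contacts can meet only at a common endpoint.
\end{lemma}

\begin{proof}
Suppose a point $p$ is interior to $xy$ and lies on $x'y'$. The broken paths $xpy'$ and $x'py$ have total length $2\delta$, and each has length at least $\delta$. So both are shortest arcs of length $\delta$. The first continues the geodesic from $x$ through $p$, so $y'=y$. Likewise $x'=x$.
\end{proof}

A \emph{walk} is a finite sequence $v=(v_j)$ in which consecutive terms are neighbors and each angle $v_{j-1}v_jv_{j+1}$ is at least $\pi/2$. For any sequence of vectors define the \emph{bend} at an interior index by
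\[ \beta_j(v)=v_{j-1}+v_{j+1}-2cv_j. \]
A walk with zero bends proceeds along a great circle in steps of length $\delta$. Two walks are \emph{parallel} if they have the same indices and visit $X$ at the same indices.

\begin{lemma}\label{lem:straight}
There is a constant $C$ such that, if $v$ and $v'$ are parallel walks with $v_j\ne v'_j$ at an interior index $j$, then
\[ |\beta_j(v)|\le C\max_{|i-j|\le1}|v_i-v'_i|. \]
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the maximum on the right. Since $|\beta_j(v)|\le2$, we may assume $\varepsilon$ is small. Let $\tau$ be the unit vector from $v_j$ towards $v'_j$. By \eqref{eq:key} we have $|\ip{v_{j\pm1}}\tau|\le\varepsilon$ and $|\ip{v_j}\tau|\le\varepsilon/2$.

The vectors $t_\pm=v_{j\pm1}-cv_j$ are tangent at $v_j$, have length $\sin\delta$, and satisfy $|\ip{t_\pm}\tau|\le2\varepsilon$. The tangent space is a plane, and $\tau$ is almost tangent. So each of $t_\pm$ lies within $O(\varepsilon)$ of one of the two tangent vectors of length $\sin\delta$ perpendicular to $\tau$. Since $\ip{t_+}{t_-}\le0$, they lie near opposite ones. Thus $\beta_j(v)=t_++t_-=O(\varepsilon)$.
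\end{proof}

We first treat bundles of walks shorter than $\pi$.

\begin{lemma}\label{lem:short}
Suppose $\ell\ge2$ and $\ell\delta_0<\pi$. Consider a family of parallel walks $(v_0,\dots,v_\ell)$ which share both endpoints and are pairwise distinct at every interior index. The size of such a family is bounded by a constant.
\end{lemma}

\begin{proof}
On $(\R^3)^{\ell+1}$ consider the quadratic form
\[ \cE(w)=\sum_{j=0}^{\ell-1}\bigl(c|w_j|^2+c|w_{j+1}|^2-2\ip{w_j}{w_{j+1}}\bigr). \]
It vanishes on every walk. On the subspace $W$ where $h_0=h_\ell=0$ we have $\cE(h)=-\sum_j\ip{h_j}{\beta_j(h)}$. The eigenvalues of the operator $-\beta$ on $W$ are
\[ 2\cos\delta-2\cos(i\pi/\ell),\qquad 1\le i<\ell. \]
As $\delta_0<\pi/\ell$, they are bounded below by a positive constant.

Consequently there is a unique sequence of vectors $g$ with the given endpoints and zero bends, and it is $\cE$-orthogonal to $W$. For each walk $v$ in the family, $h=v-g$ lies in $W$ and satisfies $\beta(h)=\beta(v)$ and $\cE(h)=-\cE(g)$. Write $-\cE(g)=R^2$. If the family has two members, then $R>0$.

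Both $|v-g|$ and $|\beta(v)|$ lie between positive constant multiples of $R$. By Lemma~\ref{lem:straight}, any two members of the family are at distance at least a constant multiple of $R$. They all lie in a ball of radius $O(R)$ in a space of fixed dimension, so their number is bounded.
\end{proof}

For bundles longer than $\pi$ the form $\cE$ is indefinite, and we use the stress itself. The idea is that angular momentum about any axis has the same flux through every meridian, while no flux can cross a thin bundle.

\begin{lemma}\label{lem:long}
Suppose $(k-1)\delta_0<\pi<k\delta_0$, and let $\omega^i$ be stresses at scales $\delta_i\to\delta_0$, with supports $X_i,Y_i$. There do not exist parallel walks $v^i,w^i$ for $(X_i,Y_i)$, indexed by $0,\dots,k$, which differ at every interior index and converge to the same sequence $(z_0,\dots,z_k)$.
\end{lemma}

\begin{proof}
Suppose they exist. After passing to a subsequence, $X_i\to X$ and $Y_i\to Y$ in the Hausdorff metric, $\omega^i\to\omega$ weakly, and the walks visit $X_i$ at fixed indices. Then $\dist(X,Y)\ge\delta_0$ and $\omega$ is a probability measure on the contacts of $(X,Y)$. With $c=\cos\delta_0$,
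\begin{equation}\label{eq:balance}
\int\varphi(x)(y-cx)\,d\omega=0=\int\varphi(y)(x-cy)\,d\omega
\end{equation}
holds for continuous $\varphi$, and hence for bounded Borel $\varphi$. By Lemma~\ref{lem:straight}, the walk $z$ has zero bends. It traces an arc $Z$ of length $k\delta_0\in(\pi,2\pi)$ on a great circle $\Gamma$. Let $\nu$ be a unit normal to the plane of $\Gamma$.

\emph{Step 1: for $0<j<k$, almost every contact with endpoint $z_j$ lies on $\Gamma$.}
By symmetry assume $z_j\in X$. Let $\varepsilon_i\to0$ be any sequence such that $v^i_j$ and $w^i_j$ lie within $\varepsilon_i$ of $z_j$. Consider $x\in X_i$ with $|x-z_j|\le\varepsilon_i$. One of $v^i_j,w^i_j$ differs from $x$, say $v^i_j$. Let $\tau$ be the unit vector from $x$ towards it.

By \eqref{eq:key}, both numbers $\ip{v^i_{j\pm1}}\tau$ are nonnegative, and $\ip{v^i_j}\tau\to0$. Their sum tends to zero because $\beta_j(v^i)\to0$. So $\tau$ is asymptotically orthogonal to $z_{j-1}$ and $z_j$. Thus $\tau$ is within $o(1)$ of $\pm\nu$, uniformly in $x$. Every neighbor $y$ of $x$ has $\ip y\tau\le0$, so (S2) and \eqref{eq:key} give
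\[ \sum_y\omega^i_{xy}\,|\ip y\tau|=-\cos(\delta_i)\,a^i_x\ip x\tau\le a^i_x\varepsilon_i. \]
Summing over $x$ yields
\[ \int_{|x-z_j|\le\varepsilon_i}|\ip y\nu|\,d\omega^i\to0. \]
If $\varepsilon_i$ tends to zero slowly enough, weak convergence shows that the lower limit of these integrals is at least $\int_{x=z_j}|\ip y\nu|\,d\omega$. This last integral is therefore zero.

\emph{Step 2: almost every contact lies on $\Gamma$.}
Choose a closed half circle $A$ in the interior of $Z$, with endpoints $\pm e$. By Lemma~\ref{lem:planar}, a contact meeting $A$ is either a step of $z$ or has an endpoint $z_j$ with $0<j<k$. By Step 1, almost every contact meeting $A$ lies on $\Gamma$, and so has $\det(e,x,y)=0$.

Let $\psi\colon S^2\to[0,2\pi)$ be the longitude about the axis $e$, measured positively from $A$ and equal to zero on $A$. We have
\[ \det(e,x,y)=\ip{e\times x}{y-cx}=\ip{y\times e}{x-cy}, \]
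so \eqref{eq:balance} gives
\[ \int\det(e,x,y)\,\bigl(\psi(y)-\psi(x)\bigr)\,d\omega=0. \]
If a contact misses $A$ and $\det(e,x,y)\ne0$, then $\psi$ is continuous and strictly monotone along it, and the integrand is positive. Hence $\det(e,x,y)=0$ almost everywhere. Since $Z$ is longer than $\pi$, we may repeat the argument with a slightly different $e\in\Gamma$. The two conclusions together show that $x\times y$ is parallel to $\nu$ almost everywhere.

\emph{Step 3: the contradiction.}
Let $T$ be the rotation of $\Gamma$ through $\delta_0$, and let $a,b$ be the marginals of $\omega$. Almost every contact has $y=T^{\pm1}x$, and \eqref{eq:balance} says that the two directions carry equal mass at each end. Thus
\[ b=\tfrac12(T_*a+T^{-1}_*a),\qquad a=\tfrac12(T_*b+T_*^{-1}b). \]
If $x$ is in the support of $a$, it follows that $T^lx\in Y$ for all odd $l$. As $\pi/\delta_0$ is not an integer, some odd $l$ satisfies $|l\delta_0-2\pi|<\delta_0$. Then $\dist(x,T^lx)<\delta_0$, which is impossible.
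\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
Suppose instead that there are stresses $\omega^i$ at scales $\delta_i\to\delta_0$ with $|X_i|+|Y_i|\to\infty$, antipodal if $\pi/\delta_0$ is an even integer. After passing to a subsequence and exchanging $X_i$ with $Y_i$ if necessary, $|X_i|\to\infty$. Let $k$ be the least integer with $k\delta_0\ge\pi$. Choose $s\ge2$ larger than the bounds of Lemma~\ref{lem:short} for $\ell=2,\dots,k-1$.

By (S2), the directions of the contacts at any point have zero in their convex hull. So every contact can be continued at either end through an angle of at least $\pi/2$. For each $x\in X_i$ we may therefore choose a walk $(v_{-k},\dots,v_k)$ with $v_0=x$. These walks are parallel. By the pigeonhole principle there are subfamilies whose sizes tend to infinity and whose diameters in $(S^2)^{2k+1}$ tend to zero.

Apply the Erd\H{o}s--Rado sunflower lemma \cite{ER} to the sets $\{(j,v_j)\mid -k\le j\le k\}$. For large $i$ it gives $s$ walks in the subfamily which, at each index, either all agree or are pairwise distinct. After passing to a subsequence, the set $I$ of indices at which they are distinct does not depend on $i$, and all $s$ walks converge to the same sequence $z$. Note that $0\in I$.

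Let $J$ be the maximal interval of integers in $I\cap[-k+1,k-1]$ containing $0$. If $|J|\le k-2$, then the walks agree at the two indices adjacent to $J$. This contradicts Lemma~\ref{lem:short} with $\ell=|J|+1$.

Otherwise, after shifting indices, we have walks indexed by $0,\dots,k$ which differ at every interior index. If $k\delta_0>\pi$, this contradicts Lemma~\ref{lem:long}. If $k\delta_0=\pi$, then $k$ is even and $Y_i=-X_i$. By Lemma~\ref{lem:straight} we have $z_k=-z_0$. But $v_k$ and $-v_0$ lie in different sets of the pair $(X_i,Y_i)$, so their distance is at least $\delta_i$. This is again a contradiction.
\end{proof}

\section{Finiteness away from the scales of the circle}

Let $\cC$ and $\Lambda$ be as in the first main result. The following fact is a case of the semialgebraic Sard theorem; for the diameter function it appears in \cite{MW}.

\begin{lemma}\label{lem:sard}
For each $N$, only finitely many scales carry a stress with $|X|,|Y|\le N$. Their cosines are algebraic numbers.
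\end{lemma}

\begin{proof}
Allow repeated points and zero weights. The solutions $(x_i,y_l,\omega_{il},c)$ of (S1) and (S2), with $1\le i,l\le N$, form a semialgebraic set defined over $\mathbb{Q}$. It has finitely many components, each connected by piecewise smooth paths.

Along such a path $c=\sum\omega_{il}\ip{x_i}{y_l}$. In the derivative, the terms containing $\dot x_i$ or $\dot y_l$ vanish by (S2). Since the weights sum to one, what remains is $\sum\dot\omega_{il}(\ip{x_i}{y_l}-c)$. Each summand is zero, because $\omega_{il}$ vanishes identically where $\ip{x_i}{y_l}<c$. So $c$ is constant on components. Its values form a finite semialgebraic set defined over $\mathbb{Q}$, and are therefore algebraic.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $G$ be a finite group of rotations about an axis, and let $\delta_1>\delta_2$. The inclusion $K(\delta_1)\hookrightarrow K(\delta_2)$ is $G$-homotopic to a $G$-map into a finite $G$-subcomplex. The same holds for the \v{C}ech complexes.
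\end{lemma}

\begin{proof}
Choose a $G$-equivariant function $\varphi\colon S^2\to S^2$ with finite image which moves each point by less than $(\delta_1-\delta_2)/2$. This is possible because $G$ acts freely away from the poles. If $\sigma$ is a face at $\delta_1$, then $\sigma\cup\varphi(\sigma)$ is a face at $\delta_2$. The linear homotopy from the inclusion to $\varphi$ is equivariant.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $r\in(0,\pi)\setminus\Lambda$. Then some neighborhood of $\pi-r$ contains only finitely many critical scales, and $\cC(r)$ is homotopy equivalent to a finite CW complex. The transitions of $\cC$ form a countable set with no accumulation point in $(0,\pi)\setminus\Lambda$, and their cosines are algebraic.
\end{theorem}

\begin{proof}
Put $\delta=\pi-r$. If $\delta\ge\pi/2$, the first claim follows from Lemma~\ref{lem:gap}. Otherwise it follows from Proposition~\ref{prop:bounded} and Lemma~\ref{lem:sard}. By Lemma~\ref{lem:deform}, every transition outside $\Lambda$ is therefore of the form $\pi-\delta'$ with $\delta'$ critical. This proves the claims about transitions.

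Choose $\delta_1>\delta$ such that $(\delta,\delta_1]$ contains no critical scale. The inclusion $\cC(\pi-\delta_1)\hookrightarrow\cC(r)$ is a homotopy equivalence, and by Lemma~\ref{lem:factor} it factors up to homotopy through a finite complex. So $\cC(r)$ is finitely dominated. A simply connected, finitely dominated complex is homotopy equivalent to a finite one \cite{Wall}.
\end{proof}

By compactness, the filtration is constant up to homotopy on each interval free of transitions. Hence only countably many homotopy types occur.

\begin{corollary}\label{cor:bars}
Over any field, only finitely many bars of the persistent homology of $\cC$, counted over all degrees, meet a given compact subinterval of $(0,\pi)\setminus\Lambda$.
\end{corollary}

\begin{proof}
The interval contains finitely many transitions, and at each of its points the total homology is finite-dimensional.
\end{proof}

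\begin{remark}
M\'emoli and Wang \cite{MW} ask whether the least point of the $\nu$-th derived set of the critical diameters of $S^n$ is $\zeta_{n-\nu}$, for $2\le\nu\le n$. A critical diameter $r\in(0,\pi)$ in their sense gives an antipodal stress at scale $\pi-r$. Theorem~\ref{thm:finite} and their construction thus show that for $S^2$ the first derived set is $\Lambda\cup\{\pi\}$ and the second is $\{\pi\}$. Since $\zeta_0=\pi$, the answer for $n=2$ is yes.
\end{remark}

\section{Accumulation at the scales of the circle}

A critical scale need not be a transition, so the converse to Theorem~\ref{thm:finite} requires a topological argument. We detect the transitions on the fixed points of a rotation of large prime order.

\begin{theorem}\label{thm:accumulate}
Every $r_k\in\Lambda$ is the limit of an increasing sequence of transitions of $\cC$.
\end{theorem}

Fix $k\ge3$, odd in the clique case, and set
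\[ q=k\ \text{ in the nerve case},\qquad q=(k-1)/2\ \text{ in the clique case}. \]
Let $I=(\pi/k,\pi/k+\eta)$, where $\eta>0$ is arbitrary subject to $\pi/k+\eta<\pi/(k-1)$. Choose an odd prime $p$ with
\[ \pi/p<\eta,\qquad \pi/p\le\pi/k-\pi/(k+1). \]
Let $G$ be the group of rotations of order $p$ about the polar axis. In this section homology and cohomology have coefficients in $\F_p$.

\begin{lemma}\label{lem:smith}
Let $\delta_1>\delta_2$ lie in $I$. If $K(\delta_1)\hookrightarrow K(\delta_2)$ is a homology isomorphism, then so is $K_G(\delta_1)\hookrightarrow K_G(\delta_2)$.
\end{lemma}

\begin{proof}
The fixed set $K(\delta)^G$ is a simplicial complex whose vertices are the orbits that are faces. The complex $K_G(\delta)$ arises from it by replacing each vertex with the simplex on that orbit. So the two are naturally homotopy equivalent.

Let $t$ generate $H^2(BG)$. For a finite $G$-complex $F$, the localization theorem \cite{Quillen} states that restriction gives an isomorphism
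\[ t^{-1}H^*_G(F)\to t^{-1}H^*_G(F^G)=H^*(F^G)\otimes t^{-1}H^*(BG). \]
We claim that the same holds for $K(\delta)$ when $\delta\in I$. By Theorem~\ref{thm:finite}, we can choose $\delta'>\delta$ with no critical scale in $(\delta,\delta']$. By Lemma~\ref{lem:deform}, the inclusion $K(\delta')\hookrightarrow K(\delta)$ is a homotopy equivalence, both on the whole complex and on the fixed set. By Lemma~\ref{lem:factor}, it factors up to $G$-homotopy through a finite $G$-complex $F$. The localized restriction map for $K(\delta)$ is therefore a retract of the one for $F$, which proves the claim.

An equivariant map which is a homology isomorphism induces an isomorphism on $H_G^*$. By the claim, the given inclusion then induces an isomorphism on the cohomology of the fixed sets.
\end{proof}

Let $Q$ be the quotient of $M$ by all rotations about the polar axis, and let $\theta\colon M\to Q$ be the projection, given by colatitude. In the nerve case $Q$ consists of two copies of $[0,\pi]$ exchanged by $\iota$. In the clique case $Q=[0,\pi]$ and $\iota$ is the reflection. We have
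\begin{equation}\label{eq:quotient}
\dist(\theta u,\theta v)\le\dist(Gu,v)\le\dist(\theta u,\theta v)+\pi/p.
\end{equation}
Let $L(\delta)$ be the complex of finite sets $\sigma\subset Q$ with $\dist(\sigma,\iota\sigma)>\delta$. The next proof is a suspension recursion in the spirit of \cite[Section 3]{AAFPP}.

\begin{lemma}\label{lem:interval}
If $\delta\ge\pi/k$, then $H_q(L(\delta))=0$.
\end{lemma}

\begin{proof}
For $t\ge0$ let $L_t$ be the subcomplex of $L(\delta)$ induced on the points of colatitude at least $t$ in the nerve case, and on $[t,\pi-t]$ in the clique case. Suppose $L_t$ is nonempty, and let $u$ be a point of colatitude $t$. Then $u$ and $\iota u$ are vertices of $L_t$.

No face of $L_t$ contains both a point $v$ within $\delta$ of $u$ and a point $w$ within $\delta$ of $\iota u$. Indeed, $v$ and $\iota w$ would lie on the same side of $u$, hence within $\delta$ of each other. So $L_t$ is the union of the stars of $u$ and $\iota u$. These stars intersect in $\bigcup_{s>t+\delta}L_s$. By the Mayer--Vietoris sequence, if $\redhom_j(L_t)\ne0$ with $j\ge1$, then $\redhom_{j-1}(L_s)\ne0$ for some $s>t+\delta$.

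If $H_q(L_0)\ne0$, we conclude that $L_t$ is nonempty for some $t>q\delta$. In the nerve case this requires $t\le\pi$, and in the clique case it requires $\pi-2t>\delta$. Either way $k\delta<\pi$.
\end{proof}

Replacing a parallel by $p$ points creates a little extra room, and as a result a $q$-cycle appears in $K_G(\delta)$ before it appears in $L(\delta)$.

\begin{lemma}\label{lem:cross}
If $\delta>\pi/k$ is sufficiently close to $\pi/k$, then $H_q(K_G(\delta))\ne0$.
\end{lemma}

\begin{proof}
Put $\theta_0=0$ and $\theta_k=\pi$, and let $\theta_1,\dots,\theta_{k-1}$ be evenly spaced from $\pi/k+\varepsilon$ to $\pi-\pi/k-\varepsilon$. In the clique case let $Z$ consist of the points with these colatitudes at longitude $0$. In the nerve case take those points in the positive copy, together with the points with these colatitudes at longitude $\pi$ in the negative copy. In both cases $|Z|=2(q+1)$. Call $u,v\in Z$ \emph{opposite} if $\theta u=\iota\theta v$. This divides $Z$ into $q+1$ pairs.

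Let $u,v\in Z$ be equal or non-opposite, with $u$ and $\iota v$ in the same sphere. They lie on opposite meridians. Since $p$ is odd, the longitudes of $Gu$ and $\iota v$ differ by at least $\pi/p$, unless one of the points is a pole. For $\varepsilon=0$ we thus have $\dist(Gu,\iota v)\ge\pi/k$, with equality only between a pole and the adjacent parallel. For small $\varepsilon>0$ all these distances exceed $\pi/k$. Hence, for $\delta$ slightly larger than $\pi/k$, the complex $K_G(\delta)$ contains the boundary $\Sigma\cong S^q$ of the cross-polytope on $Z$.

Writing $h$ for the cosine of the colatitude, define $\Psi\colon M\to\R^{q+1}$ by
\[ \Psi=\pm(1,h,\dots,h^k)\ \text{ in the nerve case},\qquad\Psi=(h,h^3,\dots,h^k)\ \text{ in the clique case}, \]
where the sign is that of the copy. Extend $\Psi$ linearly over $K_G(\delta)$. We claim that it avoids the origin.

Let $\sigma$ be a face. In the nerve case let $A$ and $B$ be the sets of colatitudes of its positive and negative parts. In the clique case let $A=\theta\sigma$ and $B=\pi-A$. By \eqref{eq:quotient},
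\[ \dist(A,B)>\delta-\pi/p>\pi/(k+1). \]
So $A$ and $B$ alternate at most $k$ times along $[0,\pi]$. Some polynomial in $h$ of degree at most $k$ is therefore positive on $A$ and negative on $B$. In the clique case its odd part has the same property. Its coefficients define a linear functional which is positive on $\Psi(\sigma)$, and this proves the claim.

By the Vandermonde determinant, $\Psi$ sends the $q+1$ opposite pairs to the vectors of a basis and their negatives. Thus $\Psi\colon\Sigma\to\R^{q+1}\setminus\{0\}$ is a homotopy equivalence which factors through $K_G(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:accumulate}]
Suppose $\cC$ has no transition in $(r_k-\eta,r_k)$. Then all inclusions among the $K(\delta)$ with $\delta\in I$ are homology isomorphisms, using Lemma~\ref{lem:box} in the nerve case. By Lemma~\ref{lem:smith}, the same holds for the $K_G(\delta)$.

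Choose $\delta_1\in I$ such that $\delta_2=\delta_1-\pi/p$ also lies in $I$. Let $s\colon Q\to M$ be the section along a fixed meridian. By \eqref{eq:quotient} we have simplicial maps
\[ K_G(\delta_1)\xrightarrow{\ \theta\ }L(\delta_2)\xrightarrow{\ s\ }K_G(\delta_2). \]
Their composite is contiguous to the inclusion, since $\sigma\cup s\theta\sigma$ has the same image in $Q$ as $\sigma$. By Lemma~\ref{lem:interval} the inclusion is zero on $H_q$. It is also an isomorphism, so $H_q(K_G(\delta))=0$ for every $\delta\in I$. This contradicts Lemma~\ref{lem:cross}. Since $\eta$ can be arbitrarily small, the theorem follows.
\end{proof}

\begin{remark}
We do not know whether $\cC(r)$ is homotopy equivalent to a finite complex for $r\in\Lambda$, or whether transitions also approach points of $\Lambda$ from above. The proof of Proposition~\ref{prop:bounded} uses dimension two in Lemmas~\ref{lem:straight} and~\ref{lem:long}, and we make no claim about the countability conjectures for $n\ge3$.
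\end{remark}

\end{document}
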